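\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
{\Large\bf $D_s^+\to\phi\rho^+$ Decay without Factorization}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a sum rule that ties the $S$ and $D$ waves of $D_s^+\to\phi\rho^+$ to the amplitude of $D_s^+\to\phi\pi^+$. It follows from chiral symmetry, includes all nonfactorizable contributions, and needs neither $a_1$ nor the values of the $D_s\to\phi$ form factors. The underlying theorem is exact in the chiral limit at zero dipion mass. Its use at the $\rho$ mass assumes that higher $\pi\pi$ waves are small and that one function $K$ stays near $1$. The rates and the polarization then give $|S/D|=3.2\pm0.4\,^{+1.0}_{-0.7}$ and $|\delta_{SD}|=(99\pm17\,^{+10}_{-7})^\circ$. As a test we convert the BESIII tensor amplitudes to partial waves. We find $|S/D|=3.1\pm0.3$, $|\delta_{SD}|=(117\pm5)^\circ$, $P_L=0.44\pm0.02$ and $|K|=1.06\pm0.09$. We also derive an upper bound on the $P$ wave in factorization with arbitrary partial-wave phases. The data exceed it by a factor of about two.
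\end{abstract}
PACS index: 13.25.Ft, 11.30.Rd

\begin{center}{\bf I. Introduction}\end{center}

The present data on $D_s^+\to\phi\rho^+$ include
\begin{align}
B(D_s^+\to\phi\rho^+)&=(5.59\pm0.34)\%\quad\cite{bes},\nonumber\\
R_h\equiv B(D_s^+\to\phi\rho^+)/B(D_s^+\to\phi\pi^+)&=1.24\pm0.09\quad\cite{bes,bespi},\label{data}\\
P_L&=0.370\pm0.052 .\nonumber
\end{align}
Both modes in $R_h$ are observed through $\phi\to K^+K^-$, with product branching ratios $2.75\%$ and $2.21\%$. The longitudinal polarization $P_L$ is the older measurement quoted in \cite{ela}.

Gourdin et al.\ \cite{gour} used $R_h$ and factorization to constrain the form factor ratios $x=A_2/A_1$ and $y=V/A_1$. Kamal and Santra \cite{ks} added one nonfactorized parameter for $\phi\pi$ and an unrelated one for $\phi\rho$. The ratios are now known from lattice QCD \cite{lat}:
\begin{equation}
x(0)=0.785\pm0.052,\qquad y(0)=1.601\pm0.031.\label{lat}
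\end{equation}
With these values the factorized rates, Eqs.~(36) and (38) of \cite{ks}, give $R_h=2.8$. This is more than twice the measurement, whatever the value of $a_1$.

El aaoud \cite{ela} attached free phases to the factorized $S$, $P$ and $D$ waves. Six sets of form factors gave $7.4\le|S/D|\le16.5$. With the measured form factors, $P_L$ required $\delta_{SD}\equiv\delta_S-\delta_D=(134\pm46)^\circ$. Recent studies of $D\to VV$ use factorization \cite{cc}, a rescattering model \cite{cao}, or a fit of topological amplitudes \cite{fat}. The latest of these \cite{fat} still factorizes $\phi\rho^+$, so that its partial waves are relatively real. It obtains $P_L=0.477\pm0.064$.

None of these treatments uses the fact that chiral symmetry connects the nonfactorizable parts of $\phi\pi$ and $\phi\pi\pi$. We derive that connection and show that it determines the $D$ wave. The tools are known. The soft-pion argument is that of Callan and Treiman \cite{ct}. Polyakov \cite{pol} combined it with $\pi\pi$ unitarity to relate the $\rho$ and $\pi$ distribution amplitudes, and the pion form factor is divided out as in $\eta\to\pi\pi\gamma$ \cite{sto}. The zero-recoil relation between helicity amplitudes is discussed in \cite{hz}. To our knowledge the resulting sum rule and its consequences are new.

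Section II contains the derivations. Section III compares them with experiment and states their limitations.

\begin{center}{\bf II. Details of Calculation}\end{center}

Both decays are governed by
\begin{equation}
H=\frac{G_F}{\sqrt2}V_{cs}^*V_{ud}\left[C_1(\bar ud)(\bar sc)+C_2(\bar uc)(\bar sd)\right],\label{H}
\end{equation}
with $V-A$ currents. We keep both operators in full, assume isospin symmetry, and treat the $\phi$ as stable. Let $M$ and $m$ be the $D_s$ and $\phi$ masses, and $p_+$, $p_0$ the pion momenta. Define $q=p_++p_0$, $k=p_+-p_0$, $s=q^2$, $\nu=2p_D\cdot k$, and
\begin{gather}
\Delta=M^2-m^2,\qquad t_\pm=(M\pm m)^2,\qquad \lambda=(t_+-s)(t_--s),\nonumber\\
\eta=\sqrt{s/t_-},\qquad \beta=\sqrt{1-4m_\pi^2/s}.
\end{gather}
The most general amplitudes are
\begin{align}
{\cal M}(\phi\pi^+)&=g\,\varepsilon^*\!\cdot p_+,\nonumber\\
{\cal M}(\phi\pi^+\pi^0)&=\frac{ig}{f_\pi}F_\pi(s)\Big\{G_1\,\varepsilon^*\!\cdot k+\frac{G_2}{\Delta}\,\nu\,\varepsilon^*\!\cdot q+\frac{2iG_3}{\Delta}\,\epsilon_{\alpha\mu\sigma\tau}\varepsilon^{*\alpha}p_D^\mu q^\sigma k^\tau\Big\}.\label{amp}
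\end{align}
Here $f_\pi=92.1$ MeV, and $F_\pi$ is the pion vector form factor, with $F_\pi(0)=1$. The prefactor merely defines the complex functions $G_i(s,\nu)$. Since $H$ has $I=1$, the amplitude is odd under $p_+\leftrightarrow p_0$, and the $G_i$ are even in $\nu$.

We first show that, for $m_u=m_d=0$,
\begin{equation}
G_1(0,\Delta)+G_2(0,\Delta)=1.\label{soft}
\end{equation}
The axial Ward identity gives the soft-pion formula \cite{ad}
\begin{equation}
\lim_{p_0\to0}\langle\phi\pi^+\pi^0|H|D_s\rangle=-\frac{i}{f_\pi}\langle\phi\pi^+|[Q_5^3,H]|D_s\rangle+\mbox{pole terms}.
\end{equation}
A pole term requires the isovector axial current to connect an external particle to a particle of the same mass. The $D_s$ and the $\phi$ are isoscalars with no degenerate isovector partners, and $\langle\pi|A_\mu^3|\pi\rangle=0$ by parity. Hence there are no pole terms.

Each operator in (\ref{H}) contains the light flavors only as $\bar u_L$ and $d_L$. Therefore $[Q_R^3,H]=0$ and $[Q_L^3,H]=H$, so that $[Q_5^3,H]=-H$. The limit thus equals $(ig/f_\pi)\,\varepsilon^*\!\cdot p_+$. At $p_0=0$ we have $k=q=p_+$, $s=0$ and $\nu=\Delta$, and comparison with (\ref{amp}) proves (\ref{soft}). No class of graphs has been dropped: octet exchange, hairpin graphs and final state interactions are all included.

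We next pass to partial waves. In the dipion rest frame take the $\phi$ along $z$. Then
\begin{equation}
k=(0,\beta\sqrt s\,\hat n),\qquad \nu=-\beta\sqrt\lambda\,n_z,\qquad \varepsilon_L=\frac{(\sqrt\lambda,0,0,\Delta-s)}{2m\sqrt s}.
\end{equation}
For a dipion of spin one the $G_i$ do not depend on $\nu$. Apart from the factor $-igF_\pi\beta\Delta/(2mf_\pi)$, the amplitudes for the three linear polarizations of the $\phi$ are $A_Ln_z$, $(A_\parallel n_x\pm iA_\perp n_y)/\sqrt2$ and $(A_\parallel n_y\mp iA_\perp n_x)/\sqrt2$, where
\begin{equation}
A_L=\Big(1-\frac s\Delta\Big)G_1+\frac{\lambda}{\Delta^2}G_2,\qquad
A_\parallel=\frac{2m\sqrt{2s}}{\Delta}G_1,\qquad
A_\perp=\frac{2m\sqrt{2s\lambda}}{\Delta^2}G_3.\label{hel}
\end{equation}
In the conventions of \cite{ela}, whose $A_{00}$ is $-A_L$, the $\phi\rho$ partial waves are defined by
\begin{equation}
A_L=\frac{S-\sqrt2D}{\sqrt3},\qquad A_\parallel=\frac{\sqrt2S+D}{\sqrt3},\qquad A_\perp=P.\label{pw}
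\end{equation}
The average over $\hat n$ gives a factor $1/3$, and the dipion phase space is $\beta\,ds/(16\pi^2)$. Hence
\begin{equation}
\frac{d\Gamma}{ds}=\Gamma_0\,w(s)\left(|S|^2+|P|^2+|D|^2\right),\qquad
w=\frac{\beta^3|F_\pi|^2}{48\pi^2f_\pi^2}\,\frac{\sqrt\lambda}{\Delta},\label{rate}
\end{equation}
with
\[
\Gamma_0=\frac{|g|^2\Delta^3}{64\pi M^3m^2}=\frac{\Delta^3\,\Gamma(\phi\pi^+)}{\lambda^{3/2}(m_\pi^2)}=1.037\,\Gamma(\phi\pi^+).
\]
The normalization of the partial waves is thus fixed by measured quantities.

Now use the identities
\[
1-\frac s\Delta-\frac{2ms}{\Delta(M-m)}=1-\eta^2,\qquad \frac{\lambda}{\Delta^2}=(1-\eta^2)\Big(1-\frac{s}{t_+}\Big).
\]
Inserted in (\ref{hel}), they give
\begin{equation}
A_L-\frac{\eta}{\sqrt2}A_\parallel=(1-\eta^2)K,\qquad K(s)\equiv G_1+\Big(1-\frac{s}{t_+}\Big)G_2.\label{K}
\end{equation}
Together with (\ref{soft}) and (\ref{pw}) this is our sum rule,
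\begin{equation}
\boxed{\;(1-\eta)\,S-\frac{2+\eta}{\sqrt2}\,D=\sqrt3\,(1-\eta^2)\,K(s),\qquad K(0)=1.\;}\label{sum}
\end{equation}
At the $\rho$ mass $\eta=0.817$, and it reads
\begin{equation}
0.183\,S-1.992\,D=0.576\,K.\label{num}
\end{equation}
The $D$ wave enters with eleven times the weight of the $S$ wave. This offsets the $S$-wave dominance that limited the analysis of \cite{ela}.

The phase can be eliminated. By (\ref{pw}), $\sqrt3D=A_\parallel-\sqrt2A_L$. Squaring this equation and (\ref{K}), and removing ${\rm Re}\,A_LA_\parallel^*$ between the two, we get
\begin{equation}
3\eta|D|^2=2(1-\eta^2)^2|K|^2-(1-\eta)\left(2|A_L|^2-\eta|A_\parallel|^2\right).\label{Drate}
\end{equation}
Then $|S|^2=|A_L|^2+|A_\parallel|^2-|D|^2$, and
\begin{equation}
\cos\delta_{SD}=\frac{|S|^2+2|D|^2-3|A_L|^2}{2\sqrt2\,|S||D|}.
\end{equation}
For given $|K|$, the polarized rates therefore fix both the size and the phase of the $D$ wave, up to the sign of $\delta_{SD}$.

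Two approximations are needed to assign a value to $K(m_\rho^2)$.

i) Dipion waves with $l\ge3$ are neglected. If they are present, let $A_L$ and $A_\parallel$ be the $l=1$ projections and let the first equation in (\ref{K}) define $K$. Expand $n_z(G_1+G_2)=\sum_lc_lP_l(n_z)$ at $s=0$. Then $K(0)=c_1$, while (\ref{soft}) says $\sum_lc_l=1$. Thus $K(0)=1-c_3-c_5-\cdots$. The higher waves come from singularities in the $\phi\pi$ and $D_s\pi$ channels, and neither channel has an OZI-allowed $q\bar q$ resonance.

ii) $K$ is taken to vary slowly. When $\phi\pi$ rescattering is neglected, Watson's theorem \cite{wat} implies that the factor $F_\pi$ removes the elastic $\pi\pi$ cut, and with it the $\rho$, from $K$. For orientation, factorization gives
\begin{equation}
G_1:G_2:|G_3|=A_1:-\frac{M-m}{M+m}A_2:\frac{M-m}{M+m}V.\label{fact}
\end{equation}
With (\ref{lat}), the six $q^2$ scenarios of \cite{ks} then give $K(m_\rho^2)$ between $0.87$ and $1.13$. We adopt
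\begin{equation}
|K|=1.00\pm0.15\label{range}
\end{equation}
as an estimate, and test it against data in Section III.

We need two integrated forms of the sum rule. Put $R=\Gamma(\phi\rho^+)/\Gamma_0$ and $W=\int w\,ds$. Let $\langle\cdots\rangle$ denote the average with weight $w$, and $f_S$, $f_P$, $f_D$ the fractions of the rate in each wave. Suppose only that $|K(s)|\ge K_0$ over the spectrum. Apply the triangle inequality to (\ref{sum}), integrate with weight $w$, and use the Schwarz inequality on each term. This gives
\begin{equation}
\sqrt{\langle(1-\eta)^2\rangle f_S}+\sqrt{\tfrac12\langle(2+\eta)^2\rangle f_D}\;\ge\;K_0\,\langle1-\eta^2\rangle\sqrt{3W/R}\label{bound}
\end{equation}
for any phases and any $s$ dependence of $S$ and $D$.

For the second form put $T=2mG_1/(M+m)$, so that
\begin{gather}
A_\parallel=\sqrt2\,\eta T,\qquad A_L=(1-\eta^2)K+\eta^2T,\label{KT}\\
\sqrt3\,S=(1-\eta^2)K+\eta(2+\eta)T,\qquad \sqrt{3/2}\,D=(1-\eta)\left[\eta T-(1+\eta)K\right].\label{SD}
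\end{gather}
If $K$ and $T$ are approximated by complex constants with relative phase $\alpha$, then
\begin{align}
(1-P_L-f_P)\,R/W&=2\langle\eta^2\rangle|T|^2,\nonumber\\
P_L\,R/W&=\langle(1-\eta^2)^2\rangle|K|^2+\langle\eta^4\rangle|T|^2+2\langle\eta^2-\eta^4\rangle|KT|\cos\alpha.\label{solve}
\end{align}
These equations determine $|T|$ and $\cos\alpha$.

The sum rule does not involve the $P$ wave, but that wave provides a separate test of factorization. Assume (\ref{fact}), with $x(s)\le1$ and $|y(s)|\le y_{\max}$ in the physical region. Then
\[
\frac KT=\frac{M+m}{2m}-\frac{M-m}{2m}\Big(1-\frac s{t_+}\Big)x\ge1,
\]
so that $|A_L|\ge|T|$ by (\ref{KT}). Also $|A_\perp/A_\parallel|^2=\lambda y^2/t_+^2\le(1-\eta^2)\,y_{\max}^2t_-/t_+$. With $v=1+2\eta^2$,
\[
\frac{|P|^2}{|S|^2+|D|^2}\le\frac{t_-}{t_+}y_{\max}^2\,\frac{2\eta^2(1-\eta^2)}{1+2\eta^2}
=\frac{t_-}{t_+}y_{\max}^2\Big[2-\frac12\Big(v+\frac3v\Big)\Big].
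\]
Since $v+3/v\ge2\sqrt3$, integration with any line shape gives
\begin{equation}
\frac{f_P}{1-f_P}\le(2-\sqrt3)\Big(\frac{M-m}{M+m}\Big)^2y_{\max}^2=0.027\,y_{\max}^2.\label{Pbound}
\end{equation}
The $P$ wave has $J^P=0^-$, and the other two have $0^+$. Hence (\ref{Pbound}) survives any parity-conserving unitary transformation among the $\phi\rho$ states. This covers the phases of \cite{ela} and also $S$--$D$ mixing.

Finally, we relate our amplitudes to those of BESIII \cite{bes}. That fit uses covariant tensors labelled $[S]$, $[P]$ and $[D]$. Such tensors differ from the waves (\ref{pw}) by Lorentz factors \cite{chung}. Let $\hat n$ and $\hat n'$ be the decay directions in the $\rho$ and $\phi$ rest frames. A boost to the $D_s$ frame gives
\[
[S]\propto-(a\,n_zn'_z+\vec n_T\cdot\vec n'_T),\qquad [D]\propto2\gamma\,n_zn'_z-\vec n_T\cdot\vec n'_T,
\]
where $a=(\Delta-s)/(2m\sqrt s)$ and $\gamma=E_\phi E_{\pi\pi}/(m\sqrt s)$. The tensor $[P]$ contributes only to $A_\perp$. The fitted spectrum is therefore proportional to $u\sum_i|\hat A_i|^2\,d\sqrt s$, with
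\begin{equation}
\hat A_L=d_0\,a-2d_2\,b\gamma\,e^{i\varphi},\qquad \hat A_\parallel=\sqrt2\,(d_0+d_2\,b\,e^{i\varphi}).\label{conv}
\end{equation}
Here $d_0$ and $d_2$ are positive constants, $\varphi$ is the fitted phase of $[D]$, $u$ is the line shape, and $b$ is the barrier factor.

With the radii of \cite{bes}, in GeV units, $b^2=z^2/(z^2+3z+9)$, where $z=25p^2$ and $p=\sqrt\lambda/(2M)$. For the line shape we take
\[
u=\frac{p}{p_\rho}\,\frac{X}{|D_{GS}|^2},\qquad X=\frac{\kappa^3(1+9\kappa_\rho^2)}{\kappa_\rho^3(1+9\kappa^2)},\qquad \kappa=\frac{\beta\sqrt s}{2}.
\]
The subscript $\rho$ means $\sqrt s=m_\rho=0.775$ GeV. $D_{GS}$ is the Gounaris--Sakurai denominator \cite{gs}, with running width $0.149\,X\,m_\rho/\sqrt s$ GeV.

\begin{center}{\bf III. Results and Discussion}\end{center}

Table 1 compares our results with earlier ones. We use $M=1.968$, $m=1.019$ and $m_\pi=0.137$ GeV, and the form factor of \cite{kuhn},
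\[
F_\pi=\frac{BW_\rho-0.145\,BW_{\rho'}}{0.855},\qquad BW_r=\frac{m_r^2}{m_r^2-s-i(s\Gamma_r/m_r)\beta^3(s)/\beta^3(m_r^2)},
\]
with $(m_r,\Gamma_r)=(0.773,0.145)$ and $(1.370,0.510)$ GeV. We assign $5\%$ to $|F_\pi|^2$. The integrals were evaluated by hand from the entries of Table 2. They are
\[
W=1.216,\qquad\langle\eta\rangle=0.7765,\qquad\langle\eta^2\rangle=0.613,\qquad\langle\eta^4\rangle=0.397,
\]
and (\ref{data}) gives $R=1.20$.

The BESIII fit fractions, in percent of $B(K^-K^+\pi^+\pi^0)=(5.42\pm0.20)\%$, and the phase are\footnote{These entries, the two product branching ratios, $B(\phi\rho^+)$ in (\ref{data}) and the parameters of $F_\pi$ are quoted from memory of the publications. The closure test below (\ref{sums}) checks the consistency of (\ref{fit}). We treat the errors as uncorrelated.}
\begin{equation}
[S]:38.68\pm2.59,\quad [P]:9.64\pm0.89,\quad [D]:3.36\pm0.80,\quad \varphi=1.46\pm0.08.\label{fit}
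\end{equation}
Their coherent total is $50.81$, so that $f_P=0.190\pm0.018$.

First, we predict the $D$ wave without using the fitted $[D]$ amplitude. Inequality (\ref{bound}) becomes $0.245\sqrt{f_S}+1.96\sqrt{f_D}\ge0.675K_0$. With $f_S+f_D=0.81$ it requires
\begin{equation}
f_D\ge5.5\%\quad(K_0=1),\qquad f_D\ge3.3\%\quad(K_0=0.85).\label{fD}
\end{equation}
With $P_L$ from (\ref{data}), Eqs.~(\ref{solve}) give $|T|=0.595$, and $\alpha=62^\circ$, $78^\circ$, $90^\circ$ for $|K|=0.85$, $1$, $1.15$. At the $\rho$ mass, (\ref{SD}) then yields
\begin{equation}
|S/D|=3.2\pm0.4\,^{+1.0}_{-0.7},\qquad|\delta_{SD}|=(99\pm17\,^{+10}_{-7})^\circ.\label{pred}
\end{equation}
The first error is experimental and the second comes from (\ref{range}).

Second, we extract the same quantities from the full fit. The integrals over $\sqrt s$ are
\begin{gather}
\textstyle\int u=13.13,\qquad\int ua^2=31.9,\qquad\int ub^2=5.87,\nonumber\\
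\textstyle\int ub^2\gamma^2=10.39,\qquad\int ub=8.63,\qquad\int uba\gamma=18.08.\label{sums}
\end{gather}
Equations (\ref{conv}) and (\ref{fit}) give $d_0=0.816$ and $d_2=0.251$. The longitudinal and parallel fit fractions are then $22.2$ and $19.0$. Adding $[P]$ gives $50.8$. This reproduces the coherent total, which was not used as input here, and confirms the sign of the interference in (\ref{conv}). We find
\begin{equation}
P_L=0.44\pm0.02,\qquad f_D=0.10\pm0.02.
\end{equation}
The first value is $1.2$ standard deviations from (\ref{data}), and the second satisfies (\ref{fD}).

At the $\rho$ mass $a=1.414$, $\gamma=1.210$ and $b=0.659$. Hence $\sqrt3\,\hat S=2.784-0.070\,e^{i\varphi}$ and $\sqrt{3/2}\,\hat D=-0.338+0.566\,e^{i\varphi}$, which give
\begin{equation}
|S/D|=3.1\pm0.3,\qquad|\delta_{SD}|=(117\pm5)^\circ,\label{meas}
\end{equation}
in agreement with (\ref{pred}). These two numbers hardly depend on the line shape: a $\rho$ of zero width changes them by $0.1$ and $1^\circ$. The error on the phase is nine times smaller than in \cite{ela}. The relatively real amplitudes of \cite{fat} are not compatible with (\ref{meas}).

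Third, the same comparison can be read as a measurement of $K$. At the $\rho$ mass $u=74.9$, $2\sqrt s\,w=6.68$ GeV$^{-1}$ and $(1-\eta^2)^2=0.1107$. Also $|\hat A_L-\eta\hat A_\parallel/\sqrt2|^2=|0.487-0.536\,e^{i\varphi}|^2=0.467$. From (\ref{rate}) and (\ref{K}),
\begin{equation}
|K(m_\rho^2)|^2=\frac{0.0542\times74.9\times0.467}{1.037\times2.21\times6.68\times0.1107}=1.12,\qquad|K(m_\rho^2)|=1.06\pm0.09.\label{Kexp}
\end{equation}
No parameter was adjusted to obtain a value near $1$. The fit function gives $|K|=1.1$, $1.0$ and $1.3$ at $\sqrt s=0.50$, $0.65$ and $0.85$ GeV, although these values depend more on its barrier factors.

Equivalently, the $\phi\pi^+$ rate and the shape of the $\phi\rho^+$ distribution predict
\begin{equation}
R_h=(1.11\pm0.19)\,|K|^2,\qquad B(D_s^+\to\phi\rho^+)=(5.0\pm0.9)\,|K|^2\,\%.
\end{equation}
The measured ratio is $1.24\pm0.09$, against $2.8$ in factorization. The low value of $R_h$ and the large complex $D$ wave are thus accounted for by a single relation.

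The earlier schemes do not pass these tests. The fit gives $|S|^2+|D|^2=0.75$ at the $\rho$ mass. By (\ref{num}), any ratio $|S/D|\ge7.4$, as in all six cases of \cite{ela}, would force $|K|\le0.68$ for every phase. Next, (\ref{soft}) holds for the octet operator separately. In the notation of \cite{ks} and under approximation i), it requires
\[
2mA_0^{NF}(0)=(M+m)A_1^{NF}(0)-(M-m)A_2^{NF}(0).
\]
The solution preferred there has $A_2^{NF}=0$ and opposite signs for $A_0^{NF}$ and $A_1^{NF}$. It is possible only if $A_1^{NF}$ changes sign between $s=0$ and $m_\rho^2$.

The $P$ wave rules out factorization with phases independently of chiral symmetry. The conditions $x\le1$ and $y\le2$ are met by (\ref{lat}) with monopole extrapolation, for which $y\le1.73$. They also agree with the mid-range values $x=0.81\pm0.16$ and $y=1.74\pm0.11$ from the first ensemble of \cite{hpqcd}. Equation (\ref{Pbound}) then gives $f_P\le0.098$, about five standard deviations below the measurement.

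We close with the limitations. Equation (\ref{soft}) is exact in the chiral limit, and (\ref{K}), (\ref{Drate}), (\ref{bound}) and (\ref{Pbound}) are exact under their stated conditions. The range (\ref{range}) is not proved. Pion-mass corrections and $K^{(*)}\bar K^{(*)}$ rescattering could enlarge it, and its main support is (\ref{Kexp}). The analogous extrapolation does not work for $D_s^+\to\eta\rho^+$, where the crossed channel has OZI-allowed resonances. We have also not explained the size of the $P$ wave.

The numerical test rests on one isobar fit. A less precise analysis with $\phi\to\pi^+\pi^-\pi^0$ \cite{bes3} finds a similar $f_P\simeq0.16$. However, it finds a lower branching ratio, $(3.98\pm0.39)\%$, and no significant $[D]$ term. Removing $[D]$ at fixed $R_h$ and $f_P$ would lower $|K|$ to about $0.8$. The sum rule with (\ref{range}) therefore predicts that this term will appear in larger samples. A measurement of $|A_L|^2$, $|A_\parallel|^2$ and $|D|^2$ in bins of $s$ would test (\ref{Drate}) without a model of the line shape.

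\begin{table}[ht]
\centering
\caption{Polarization and partial waves in $D_s^+\to\phi\rho^+$. The last two rows refer to the $\rho$ mass. The column for \cite{ela} uses its experimental form factors. The last three entries for \cite{fat} follow from its partial-wave rates and $P_L$.}
\vspace{3mm}
\small
\begin{tabular}{|c|c|c|c|c|}\hline
 & Ref.~\cite{ela} & Ref.~\cite{fat} & Sum rule & Fit of \cite{bes}, converted\\ \hline
$P_L$ & input & $0.477\pm0.064$ & input, Eq.~(\ref{data}) & $0.44\pm0.02$\\
$f_P$ & $0.043$ & $0.12$ & input & $0.190\pm0.018$\\
$|S/D|$ & $16.5$ & $4.8$ & $3.2\pm0.4\,^{+1.0}_{-0.7}$ & $3.1\pm0.3$\\
$|\delta_{SD}|$ (deg) & $134\pm46$ & $180$ & $99\pm17\,^{+10}_{-7}$ & $117\pm5$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Weights for the trapezoidal rule in $\sqrt s$, with step $0.05$ GeV. The entry ``end'' corrects for the square-root behavior at zero recoil, where $\eta=a=\gamma=1$ and $b=0$.}
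\vspace{3mm}
\small
\begin{tabular}{|c|ccccccc|}\hline
$\sqrt s$ & 0.30 & 0.35 & 0.40 & 0.45 & 0.50 & 0.55 & 0.60\\
$2\sqrt s\,w$ & 0.013 & 0.064 & 0.137 & 0.240 & 0.397 & 0.653 & 1.12\\
$u$ & 0.06 & 0.34 & 0.88 & 1.80 & 3.34 & 5.98 & 10.8\\ \hline
$\sqrt s$ & 0.65 & 0.70 & 0.75 & 0.80 & 0.85 & 0.90 & end\\
$2\sqrt s\,w$ & 2.08 & 4.19 & 6.99 & 5.11 & 2.27 & 0.925 & 0.12\\
$u$ & 20.5 & 41.0 & 71.7 & 62.6 & 30.0 & 12.1 & 1.5\\ \hline
\end{tabular}
\end{table}

\clearpage
\end{document}
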